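\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{{\mathbb{H}^n}}
\newcommand{\Hc}{{\mathbb{H}^n_c}}
\newcommand{\op}[1]{\| #1 \|_{p \to p}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title{A short proof of the dimension free maximal inequality on hyperbolic spaces, $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-1cm}

{\bf Abstract.} We give a short proof of H.-Q. Li's theorem that the centered Hardy-Littlewood maximal operators of the real and complex hyperbolic spaces are bounded on $L^p$, $p>1$, uniformly in the dimension. It is an elementary reduction to the Euclidean case, valid for all radii and all dimensions at once.

\section{Introduction}

Let $X$ be a metric space with a measure $\mu$, and let $B(\xi,r)$ be the open ball of center $\xi$ and radius $r$. The centered Hardy-Littlewood maximal function of $f \in L^1_{loc}(X)$ is
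\begin{align*}
M_X f(\xi) = \sup_{r>0} \frac{1}{\mu(B(\xi,r))} \int_{B(\xi,r)} |f| \, d\mu, \qquad \xi \in X.
\end{align*}

When $X = \R^m$, covering arguments give $L^p$ bounds which grow with $m$. Stein discovered that the norms themselves stay bounded (cf. \cite{S82}, \cite{SS83}):
\begin{align} \label{Stein}
A_p := \sup_{m \geq 1} \| M_{\R^m} \|_{L^p \to L^p} < +\infty, \qquad 1<p<+\infty.
\end{align}
Estimates of type \eqref{Stein} were then found by Bourgain \cite{B86} and Carbery \cite{C86} for symmetric convex bodies when $p > \frac32$, and by Zienkiewicz \cite{Z05} for Heisenberg groups. For the growth of the weak type $(1,1)$ constant, see \cite{SS83} and the recent work \cite{SpS26}.

If the volume grows exponentially, $M_X$ may be unbounded on $L^p$ for some $p>1$, cf. \cite{Li04}. This does not happen on a symmetric space of noncompact type, by a theorem of Clerc and Stein \cite{CS74}, and Str\"omberg \cite{S81} proved the weak type $(1,1)$ there. On the real hyperbolic space $\Hn$, Li and Lohou\'e \cite{LL12} showed that the weak type constant is $O(n \ln n)$. The analogue of \eqref{Stein} for $\Hn$ and for the complex hyperbolic space $\Hc$ is due to Li \cite{Li13}:

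\begin{theo}[Li] \label{TH}
For each $1<p<+\infty$ there is a constant $c_p$ such that
\begin{align*}
\| M_X f \|_p \leq c_p \| f \|_p, \qquad f \in L^p(X),
\end{align*}
whenever $X = \Hn$ or $X = \Hc$ with $n \geq 2$.
\end{theo}

The proof in \cite{Li13} cuts the radii at a value of order $\sqrt{\ln n / n}$. Large radii are handled by the spectral gap and by lower bounds for Green functions, derived from their expression through Legendre functions. Small radii are handled by \eqref{Stein}, an asymptotic comparison with a one-dimensional heat kernel, and the maximal theorem for diffusion semigroups. For $\Hc$ both parts are carried out again, and Zienkiewicz's dimension free bound for the spherical maximal function of the Heisenberg group is needed as well. The dimensions below a threshold depending on $p$ are left to the theorem of Clerc and Stein.

The goal of this paper is to give a proof which keeps only \eqref{Stein} from this list. More precisely, we prove that for all $n \geq 2$ and $1<p<+\infty$,
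\begin{align}
\op{M_\Hn} &\leq \big( \op{M_\R} + p^* \big) \, \op{M_{\R^{n-1}}}, \label{Real} \\
\op{M_\Hc} &\leq \frac{2n}{n-1} \, \op{M_\Hn}, \label{Complex}
\end{align}
where $p^* = \max\{ p, \frac{p}{p-1} \}$. Theorem \ref{TH} follows, with $c_p = 4 A_p (A_p + p^*)$.

\medskip

{\bf Remark.} 1. The estimate \eqref{Stein} is not used in the proofs of \eqref{Real} and \eqref{Complex}. It has to enter at the end, because Theorem \ref{TH} implies it; see the Appendix.

2. The argument also covers the quaternionic hyperbolic spaces; see \S\ref{S6}.

\subsection{Main idea of the proof}

In the upper half-space model of $\Hn$, the horizontal slices of a ball are Euclidean balls, on which we use $M_{\R^{n-1}}$. There remains an average in the logarithmic height $t$. Its density has the form
\begin{align*}
e^{-\rho t} \psi(t), \qquad \rho = \frac{n-1}{2}, \qquad \psi \mbox{ even and nonincreasing in } |t|.
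\end{align*}
Our observation is that nothing more needs to be known about $\psi$. The mere fact that this is a probability density forces $\int \psi \leq 1$ and $\psi(t) \leq \rho / (2 \sinh \rho |t|)$. These two inequalities reduce the average, on $L^p$, to $M_\R$ plus one convolution. The dimension enters the convolution kernel only as a dilation parameter, so it does not affect the $L^1$ norm.

The space $\Hc$ contains a totally geodesic copy of $\Hn$. Rotating a ball of this copy about its center produces a radial probability measure on the complex ball, and this measure is at least $\frac{n-1}{2n}$ times the uniform one. This gives \eqref{Complex}.

Several ingredients come from earlier work. The slicing is the first step of Li's treatment of small radii, cf. \cite[\S 4.5]{Li13}. In a fixed dimension, horospherical coordinates were applied to maximal functions by Str\"omberg \cite{S81} and Ionescu \cite[\S 3]{I00}. The function $\psi$ is the Abel transform of the normalized indicator function of the ball, and the way in which we pass to Lebesgue measure on the line is that of Herz's majorization principle \cite{H70}. The complex case uses the method of rotations, as in \cite{SS83}, with transference from a subgroup in the spirit of Calder\'on \cite{C68}. Rotations of hyperbolic subspaces of dimension $3$ or $2$ appear in the ergodic theory of rank one groups, see Nevo \cite{N06} and Bowen and Nevo \cite{BN19}. What we add is Lemma \ref{Line}, which removes the need to cut the radii, and the comparison of $\Hc$ with $\Hn$ for the same $n$ (Lemma \ref{Density}), which removes the need for spherical maximal functions.

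\subsection{Organization of the paper}

Section \ref{S2} recalls a property of $M_\R$, and Section \ref{S3} contains the one-dimensional lemma. We prove \eqref{Real} in Section \ref{S4} and \eqref{Complex} in Section \ref{S5}. Section \ref{S6} and the Appendix justify the two remarks above and are not needed for Theorem \ref{TH}.

\subsection{Notations}

We fix $1<p<+\infty$ and $n \geq 2$. We write $\op{\cdot}$ for the operator norm on $L^p$, $\Omega_m$ for the volume of the unit ball of $\R^m$, and $s_+ = \max\{s,0\}$.

The function $f$ is always taken nonnegative, continuous and compactly supported, so that all maximal functions of $f$ below are lower semicontinuous. This is no restriction: if $f_j \to |f|$ in $L^p$, then the averages over each ball converge, so $M_X f \leq \liminf_j M_X f_j$, and Fatou's lemma applies.

\section{Recall on the maximal function of the line} \label{S2}

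Let $\psi \geq 0$ be even on $\R$ and nonincreasing on $[0,+\infty)$. For measurable $\varphi \geq 0$,
\begin{align} \label{Bell}
\int_\R \varphi(u+t) \psi(t) \, dt \leq \| \psi \|_1 \, M_\R \varphi(u), \qquad u \in \R.
\end{align}
Indeed, each set $I_s = \{ \psi > s \}$ is an interval centered at $0$, so $\int_{I_s} \varphi(u+t) \, dt \leq |I_s| \, M_\R \varphi(u)$, and we integrate over $s>0$.

\section{A one-dimensional lemma} \label{S3}

\begin{lem} \label{Line}
Let $\rho>0$, $-1<a<1$ and $\kappa(t) = \rho \, e^{-(1-|a|)\rho |t|}$. Let $\psi \geq 0$ be even on $\R$ and nonincreasing on $[0,+\infty)$, with $\int_\R e^{-\rho t} \psi(t) \, dt = 1$. Then for measurable $\varphi \geq 0$,
\begin{align} \label{ELine}
\int_\R \varphi(u+t) \, e^{a \rho t} \psi(t) \, dt \leq M_\R \varphi(u) + \kappa * \varphi(u), \qquad u \in \R.
\end{align}
\end{lem}

\begin{proof}
Since $\psi$ is even, $\int_\R \psi(s) \cosh(\rho s) \, ds = 1$. In particular $\| \psi \|_1 \leq 1$. Let $t \neq 0$ and $\tau = \rho |t|$. By monotonicity,
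\begin{align*}
1 \geq \psi(t) \int_{-|t|}^{|t|} \cosh(\rho s) \, ds = \psi(t) \, \frac{e^\tau - e^{-\tau}}{\rho}.
\end{align*}
Therefore
\begin{align*}
(e^{a \rho t} - 1) \psi(t) \leq \rho \, \frac{e^{|a|\tau} - 1}{e^\tau - e^{-\tau}} = \kappa(t) \, \frac{1 - e^{-|a|\tau}}{1 - e^{-2\tau}} \leq \kappa(t).
\end{align*}
Thus $e^{a \rho t} \psi(t) \leq \psi(t) + \kappa(t)$, and \eqref{ELine} follows from \eqref{Bell}.
\end{proof}

Note that $\| \kappa \|_1 = 2/(1-|a|)$ does not depend on $\rho$. For $a = \frac2p - 1$ it equals $p^*$.

\section{The case of real hyperbolic spaces} \label{S4}

\subsection{Recall on $\Hn$}

Put $\rho = \frac{n-1}{2}$. In the upper half-space $\{ (y,x) : y>0, \ x \in \R^{n-1} \}$ with the metric $y^{-2}(dy^2 + dx^2)$, we use the coordinates $(u,x)$, where $y = e^u$. The usual formulas for the measure and the distance become
\begin{align}
d\mu(u,x) &= e^{-2\rho u} \, du \, dx, \label{Measure} \\
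\cosh d\big( (u,x), (u+t,w) \big) &= \cosh t + \tfrac12 \, e^{-2u-t} |w-x|^2. \label{Distance}
\end{align}
The volume $V(r)$ of a ball of radius $r$ does not depend on its center.

\subsection{Estimate for the average over a ball}

By \eqref{Distance}, the slice of $B((u,x),r)$ at height $u+t$ is
\begin{align} \label{Slice}
D_t = \big\{ w \in \R^{n-1} : \ |w-x|^2 < 2 e^{2u+t} (\cosh r - \cosh t) \big\}.
\end{align}
It is a Euclidean ball centered at $x$, empty if $|t| \geq r$. Its Lebesgue measure satisfies
\begin{align*}
\frac{e^{-2\rho(u+t)} |D_t|}{V(r)} = e^{-\rho t} \psi_r(t), \qquad \mbox{where } \ \psi_r(t) = \frac{2^\rho \, \Omega_{n-1}}{V(r)} (\cosh r - \cosh t)_+^\rho .
\end{align*}
By \eqref{Measure}, the left-hand side has integral $1$ in $t$. Hence $\psi_r$ satisfies the hypotheses of Lemma \ref{Line}. Bounding the mean of $f(u+t, \cdot)$ over $D_t$ by its Euclidean maximal function at $x$, we get
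\begin{align} \label{Average}
\frac{1}{V(r)} \int_{B((u,x),r)} f \, d\mu \leq \int_\R M_{\R^{n-1}} \big[ f(u+t,\cdot) \big](x) \, e^{-\rho t} \psi_r(t) \, dt.
\end{align}

\subsection{Proof of Theorem \ref{TH} for $\Hn$}

Set $a = \frac2p - 1$ and
\begin{align*}
\varphi_x(u) = e^{-2\rho u/p} \, M_{\R^{n-1}} \big[ f(u,\cdot) \big](x).
\end{align*}
After multiplication by $e^{-2\rho u/p}$, the right-hand side of \eqref{Average} becomes $\int_\R \varphi_x(u+t) \, e^{a\rho t} \psi_r(t) \, dt$. The bound given by Lemma \ref{Line} does not depend on $r$, so
\begin{align*}
e^{-2\rho u/p} \, M_\Hn f(u,x) \leq M_\R \varphi_x(u) + \kappa * \varphi_x(u).
\end{align*}
Take the norms in $L^p(du \, dx)$. By \eqref{Measure} and $\| \kappa \|_1 = p^*$,
\begin{align*}
\| M_\Hn f \|_{L^p(\mu)} &\leq \big( \op{M_\R} + p^* \big) \Big( \int_\R \int_{\R^{n-1}} \varphi_x(u)^p \, dx \, du \Big)^{1/p} \\
&\leq \big( \op{M_\R} + p^* \big) \, \op{M_{\R^{n-1}}} \, \| f \|_{L^p(\mu)}.
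\end{align*}
This is \eqref{Real}. Together with \eqref{Stein}, it proves the theorem for $\Hn$. \qed

\section{The case of complex hyperbolic spaces} \label{S5}

\subsection{Recall on $\Hc$}

We realize $\Hc$ as the open unit ball of $\C^n$, with the distance and the measure
\begin{align} \label{BallModel}
\cosh d(z,w) = \frac{|1 - \langle z,w \rangle|}{\sqrt{(1-|z|^2)(1-|w|^2)}}, \qquad d\lambda(z) = \frac{dz}{(1-|z|^2)^{n+1}}.
\end{align}
See for example \cite[Chapter II.10]{BH99} for the geometry of this space. Other normalizations, such as that of \cite{Li13}, multiply $d$ and $\lambda$ by constants and give the same maximal operator.

The real points of the ball, with the same distance, form the Klein model of $\Hn$. We regard $\Hn$, with its own measure $\mu$, as a subset of $\Hc$ in this way. In polar coordinates $z = (\tanh s) \, \theta$, where $s = d(0,z)$ and $\theta$ runs over the unit sphere of $\C^n$ or of $\R^n$, we have $d\lambda = \sinh^{2n-1} s \, \cosh s \, ds \, d\theta$ and $d\mu = \sinh^{n-1} s \, ds \, d\theta$. So the uniform probability measures on the balls of radius $r$ in $\Hc$ and in $\Hn$ have the respective radial densities
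\begin{align*}
b^c_r(s) = \frac{2n \sinh^{2n-1} s \, \cosh s}{\sinh^{2n} r}, \qquad b_r(s) = \frac{\sinh^{n-1} s}{\int_0^r \sinh^{n-1} t \, dt}, \qquad 0<s<r.
\end{align*}

The group $G = \mathrm{U}(n,1)$ acts transitively on $\Hc$ by linear fractional isometries. Its closed subgroup of real matrices, $H = \mathrm{O}(n,1)$, preserves $\Hn$ and acts transitively on it. The subgroup $K = \mathrm{U}(n)$ of $G$ acts linearly and is transitive on each sphere centered at $0$. The stabilizers of $0$ in $G$ and $H$ are compact, so we can normalize the Haar measures by
\begin{align} \label{Haar}
\int_G \varphi(g \cdot 0) \, dg = \int_\Hc \varphi \, d\lambda, \qquad \int_H \varphi(h \cdot 0) \, dh = \int_\Hn \varphi \, d\mu, \qquad \int_K dk = 1.
\end{align}
Both $G$ and $H$ are reductive, hence unimodular. By the quotient integral formula (cf. \cite[\S 2.6]{F95}), there is then a Radon measure $\nu$ on $G/H$ such that
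\begin{align} \label{Weil}
\int_G F(g) \, dg = \int_{G/H} \int_H F(gh) \, dh \, d\nu(gH)
\end{align}
for all $F \in C_c(G)$. By monotone convergence, \eqref{Weil} holds for all lower semicontinuous $F \geq 0$.

\subsection{Comparison of complex and real balls}

\begin{lem} \label{Density}
For $0<s<r$, we have $b^c_r(s) \leq \frac{2n}{n-1} \, b_r(s)$.
\end{lem}

\begin{proof}
Since $\tanh$ is increasing,
\begin{align} \label{Volume}
\int_0^r \sinh^{n-1} t \, dt \leq \tanh r \int_0^r \sinh^{n-2} t \, \cosh t \, dt = \frac{\sinh^n r}{(n-1) \cosh r}.
\end{align}
It follows that
\[
\frac{b^c_r(s)}{b_r(s)} \leq \frac{2n}{n-1} \, \frac{\sinh^n s \, \cosh s}{\sinh^n r \, \cosh r} \leq \frac{2n}{n-1}. \qedhere
\]
\end{proof}

Given $f$ on $\Hc$ and $g \in G$, define
\begin{align*}
f_g(\xi) = f(g \cdot \xi) \quad (\xi \in \Hn), \qquad \Phi(g) = M_\Hn f_g(0).
\end{align*}

\begin{pro} \label{Rotation}
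For all $g \in G$,
\begin{align*}
M_\Hc f(g \cdot 0) \leq \frac{2n}{n-1} \int_K \Phi(gk) \, dk.
\end{align*}
\end{pro}

\begin{proof}
Let $m(s)$ be the mean of $z \mapsto f(g \cdot z)$ over the sphere $|z| = \tanh s$ of $\C^n$. The average of $f$ over the ball $B(g \cdot 0, r)$ of $\Hc$ is $\int_0^r m(s) \, b^c_r(s) \, ds$. As $K$ is transitive on spheres, $\int_K f_{gk}(\xi) \, dk = m(d(0,\xi))$ for every $\xi \in \Hn$. Averaging this identity over the ball $B(0,r) \cap \Hn$ of $\Hn$ gives
\begin{align*}
\int_0^r m(s) \, b_r(s) \, ds = \int_K \frac{1}{V(r)} \int_{B(0,r) \cap \Hn} f_{gk} \, d\mu \, dk \leq \int_K \Phi(gk) \, dk.
\end{align*}
We conclude by Lemma \ref{Density}.
\end{proof}

\subsection{Proof of Theorem \ref{TH} for $\Hc$}

Each $h \in H$ is an isometry of $\Hn$, so $\Phi(gh) = M_\Hn f_g(h \cdot 0)$. By \eqref{Haar}, for every $g \in G$,
\begin{align*}
\int_H \Phi(gh)^p \, dh = \| M_\Hn f_g \|_{L^p(\mu)}^p \leq \op{M_\Hn}^p \int_H f(gh \cdot 0)^p \, dh.
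\end{align*}
Integrating over $G/H$ and using \eqref{Weil} and \eqref{Haar}, we find
\begin{align*}
\| \Phi \|_{L^p(G)} \leq \op{M_\Hn} \, \| f \|_{L^p(\lambda)}.
\end{align*}
On the other hand, Proposition \ref{Rotation}, Minkowski's inequality and the right invariance of $dg$ give
\begin{align*}
\| M_\Hc f \|_{L^p(\lambda)} \leq \frac{2n}{n-1} \int_K \Big( \int_G \Phi(gk)^p \, dg \Big)^{1/p} dk = \frac{2n}{n-1} \, \| \Phi \|_{L^p(G)}.
\end{align*}
This proves \eqref{Complex}. Since $\frac{2n}{n-1} \leq 4$, the proof of Theorem \ref{TH} is complete. \qed

\section{The other symmetric spaces of rank one} \label{S6}

The quaternionic hyperbolic space $\mathbb{H}^n_q$ ($n \geq 2$) is the unit ball of quaternionic $n$-space, with the distance given by the formula in \eqref{BallModel}. Section \ref{S5} applies to it with $G = \mathrm{Sp}(n,1)$, $K = \mathrm{Sp}(n)$ and the same $H$. Only Lemma \ref{Density} changes, since the radial density $b^q_r$ is now proportional to $J(s) = \sinh^{4n-1} s \, \cosh^3 s$. The derivative of $\sinh^{4n} s \, \cosh^2 s$ is at most $(4n+2) J(s)$, so
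\begin{align*}
\int_0^r J(s) \, ds \geq \frac{\sinh^{4n} r \, \cosh^2 r}{4n+2}.
\end{align*}
Combined with \eqref{Volume}, this gives, for $0<s<r$,
\begin{align*}
\frac{b^q_r(s)}{b_r(s)} \leq \frac{4n+2}{n-1} \, \frac{\sinh^{3n} s \, \cosh^3 s}{\sinh^{3n} r \, \cosh^3 r} \leq 10.
\end{align*}
Hence $\op{M_{\mathbb{H}^n_q}} \leq 10 \, \op{M_\Hn}$.

The only remaining noncompact symmetric space of rank one is the octonionic hyperbolic plane, a single space to which \cite{CS74} applies. Thus Theorem \ref{TH} holds, with a constant depending only on $p$, for all rank one symmetric spaces of noncompact type. The question raised in \cite[\S 6]{Li13} for general harmonic $AN$ groups is not settled by this argument, which needs isometries acting transitively on spheres.

\section{Appendix}

We check that Theorem \ref{TH} implies \eqref{Stein}, by showing that
\begin{align} \label{Converse}
\op{M_{\R^n}} \leq \op{M_\Hn}.
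\end{align}
For $0<\epsilon<1$, equip $\R^n = \{ (u,x) \}$ with the distance $\epsilon^{-1} d(\epsilon \xi, \epsilon \eta)$, where $d$ is given by \eqref{Distance}, and with the measure $e^{-2\rho \epsilon u} \, du \, dx$. This is a rescaled copy of $\Hn$, so its maximal operator $M_\epsilon$ has the same norm as $M_\Hn$. By \eqref{Slice}, its ball of center $(u,x)$ and radius $r$ is
\begin{align*}
\big\{ (u+t,w) : \ |w-x|^2 < 2 \epsilon^{-2} e^{\epsilon(2u+t)} (\cosh \epsilon r - \cosh \epsilon t) \big\}.
\end{align*}
As $\epsilon \to 0$ these sets stay bounded, and their indicator functions converge almost everywhere to that of the Euclidean ball $|w-x|^2 < r^2 - t^2$. Therefore $M_{\R^n} f \leq \liminf_{j \to \infty} M_{1/j} f$ pointwise, and Fatou's lemma yields \eqref{Converse}.

\end{document}
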